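\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\again}[2]{\medskip\noindent\textbf{#1.} #2}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ER}{\hat{\Real}}
\newcommand{\E}{{\cal E}}
\newcommand{\sol}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\fl}{\mathit{fl}}

\title{\bf Solving Real Equation Systems with Alternating Fixed-points\\ in Smoothed Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Real Equation Systems (RESs) are sequences of least and greatest fixed-point equations over the extended reals. They are used to evaluate quantitative modal formulas. We show that RESs can be solved exactly in smoothed polynomial time. If every operand is subject to a small, independent, random relative error, then with high probability the solution is obtained from Boolean Equation Systems (BESs) of polynomial size and a single system of linear equations. This holds for any number of alternations, in the presence of conditionals and infinite values, and without a bound on the magnitude of the solution. For every RES, perturbed or not, two BESs provide guaranteed lower and upper bounds. The method extends to bounded systems with products. The perturbation is needed: if the errors are exponentially small, the problem is NP-hard.
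\end{abstract}

\section{Introduction}
Properties of reactive systems are commonly phrased in the modal mu-calculus, where nested least and greatest fixed-points capture safety, liveness and fairness. To check such a property on a finite transition system, one generates a Boolean Equation System (BES) and solves it \cite{Mader97}. This works well because BESs are parity games in another notation. The recursive algorithm \cite{Zielonka98} is fast in practice, quasi-polynomial algorithms have been known since 2017 \cite{Calude17}, and polynomial ones have recently been announced \cite{Explicit26,Fearnley26}.

Questions about probabilities, costs and durations have numbers as answers. For these, Groote and Willemse introduced \emph{Real Equation Systems} (RESs) \cite{GW23}. They translate quantitative modal formulas to RESs and show that every RES can be solved by Gau\ss-elimination. The intermediate expressions can grow very quickly, and their paper ends by asking for a method that does for RESs what the recursive algorithm does for BESs. A worst-case polynomial algorithm is not to be expected, as the problem is NP-hard (Theorem~\ref{tm:hard}). We show that hard instances are fragile, and that BES solvers themselves provide such a method.

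The following system illustrates the idea.
\[\begin{array}{l}
\mu X=(\frac12X+\frac14Y+1)\vee 0,\\[2pt]
\nu Y=((2Y+X-11)\vee 1)\wedge 8.
\end{array}\]
The pairs $(\frac52,1)$, $(5,6)$ and $(6,8)$ all satisfy the equations. The fixed-point operators select the first, and they select the last if the equations are swapped. Suppose that a coarse calculation tells us that $2\leq X\leq 3$ and $\frac12\leq Y\leq 2$. Then we know the outcome of every minimum and maximum. What remains is $Y=1$ and $X=\frac12X+\frac14Y+1$, which is linear. So a few correct digits suffice to find the exact solution. The difficulty is to obtain them, because solutions are not continuous. If $11$ is lowered to $\frac{21}{2}$, the solution jumps to $(6,8)$. A large system can have exponentially many of these jumps, and it can have infinite values that no finite iteration reaches.

We obtain the following results. For every RES and every precision $\eps$ we construct two BESs, of size polynomial in the RES and in $1/\eps$, whose solutions enclose the solution of the RES. These bounds are at least as good as the exact solutions of two systems whose coefficients are off by $O(\eps)$ in relative terms (Theorem~\ref{tm:enclosure}).

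Our main result concerns RESs whose operands are perturbed independently, with densities bounded by $\phi$. With probability $1-\delta$, a value of $1/\eps$ that is polynomial in the size of the system, $\phi$ and $1/\delta$ reduces the RES to a non-singular linear system (Theorem~\ref{tm:main}). The procedure recognises when this has happened, so it never gives a wrong answer. Combined with a polynomial BES solver, it solves RESs exactly in smoothed polynomial time. For a fixed modal formula the recursive algorithm already suffices. The dependence on $\phi$ cannot be reduced to a polynomial in $\log\phi$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For bounded systems with products, whose solutions can be irrational, we compute $k$ digits in smoothed time polynomial in $k$ (Theorem~\ref{tm:products}).

To our knowledge, no method for general RESs with a sub-exponential guarantee was available, either in the worst case or under perturbation. Least solutions can be found by strategy iteration \cite{GS11}, with no polynomial bound on the number of steps. For the {\L}ukasiewicz $\mu$-calculus, which can be encoded in RESs, there are algorithms based on quantifier elimination and on iteration over linear pieces \cite{MS17}, and a singly exponential algorithm for terms \cite{Kalorkoti18}. The recent polynomial algorithms concern games and contractions in the maximum norm. They do not apply to a right-hand side such as $2Y+X-11$.

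Smoothed analysis is due to Spielman and Teng \cite{ST04}. We follow Beier and V\"ocking \cite{BV06} in using arbitrary bounded densities, in asking for polynomial time with high probability, and in raising the precision until the answer can be certified. Smoothed polynomial algorithms for deterministic discounted and mean-payoff games are given in \cite{LS24,ACL26}. The closest work on equation systems is that of Baldan, K\"onig and Padoan \cite{BKP20}, who over-approximate {\L}ukasiewicz $\mu$-terms on a finite grid. Translations from systems over finite lattices to parity games can be found in \cite{BKMP19,HS21}. The new ingredients here are a sound treatment of overflow and underflow under alternation, and the proof that a polynomial grid almost always determines the exact solution. All proofs are collected in Appendix~\ref{app}.

\section{Expressions and simple forms}
Let $\ER=\Real\cup\{-\infty,\infty\}$. We use the expressions of \cite{GW23}:
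\[e~::=~X\mid d\mid c{\cdot}e\mid e+e\mid e\wedge e\mid e\vee e\mid e\Rightarrow e\diamond e\mid e\rightarrow e\diamond e\mid \mathit{eq}_{\infty}(e)\mid\mathit{eq}_{-\infty}(e).\]
Here $d$ is rational or infinite, $c$ is a positive rational, and $\wedge$ and $\vee$ are minimum and maximum. Addition satisfies $\infty+(-\infty)=\infty$. Numbers are written in binary, and equal subexpressions may be shared.

We divide $\ER$ into five \emph{classes}: $\{-\infty\}$, $(-\infty,0)$, $\{0\}$, $(0,\infty)$ and $\{\infty\}$. The four \emph{tests} $[x>-\infty]$, $[x\geq0]$, $[x>0]$ and $[x=\infty]$ yield $\infty$ if the condition holds and $-\infty$ otherwise. The last four operators of the syntax are given by
\[\begin{array}{l@{\qquad}l}
e_1\Rightarrow e_2\diamond e_3=(e_2\vee[e_1>0])\wedge e_3,&\mathit{eq}_{\infty}(e)=[e=\infty],\\[2pt]
e_1\rightarrow e_2\diamond e_3=e_2\vee([e_1\geq0]\wedge e_3),&\mathit{eq}_{-\infty}(e)=[e>-\infty].
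\end{array}\]
All operators are monotone.

\begin{definition}
An expression is \emph{simple} if it is a constant, a test applied to a variable, or of the form $c{\cdot}Y\circ c'{\cdot}Z$ with $\circ\in\{+,\wedge,\vee\}$ and variables $Y$ and $Z$. In the last case, $c{\cdot}Y$ and $c'{\cdot}Z$ are its \emph{operands}.
\end{definition}

\section{Real equation systems and perturbations}
We define solutions over any complete chain $I$, as we need finite chains and $[0,1]$ besides $\ER$. Tuples and functions are compared pointwise.

\begin{definition}
A \emph{system} $\E$ over $I$ is a sequence $\sigma_1X_1{=}f_1,\ldots,\sigma_nX_n{=}f_n$, where $\sigma_i\in\{\mu,\nu\}$ and each $f_i:I^n\rightarrow I$ is monotone. We define $Z_k:I^{k-1}\rightarrow I^n$ by
\[Z_{n+1}(t)=t,\qquad Z_k(t)=Z_{k+1}(t,s),\]
where $s$ is the least (if $\sigma_k=\mu$) or greatest (if $\sigma_k=\nu$) fixed-point of $r\mapsto f_k(Z_{k+1}(t,r))$. The \emph{solution} $\sol{\E}$ is $Z_1$ applied to the empty tuple. An \emph{alternation} is an index $i$ with $\sigma_i\neq\sigma_{i+1}$.
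\end{definition}

A RES is a system over $\ER$ whose right-hand sides are expressions. This agrees with the semantics of closed systems in \cite{GW23}. A BES is a system over $\{\mathit{false},\mathit{true}\}$. Note that $x=Z_k(t)$ satisfies $x_i=f_i(x)$ for all $i\geq k$.

We write $\E[X_i:=y]$ for $\E$ with $f_i$ replaced by the constant $y$. The next two facts are well known \cite{Mader97,NP23}.

\begin{lemma}\label{la:basic}
(1) Increasing the right-hand sides of a system does not decrease its solution. (2) If $z=\sol{\E}$, then $\sol{\E[X_i:=z_i]}=z$.
\end{lemma}

\begin{lemma}\label{la:simple}
Every RES can be transformed in polynomial time into a \emph{simple RES}, that is, one with simple right-hand sides. The number of alternations and the solution of the original variables are preserved.
\end{lemma}

In Sections~\ref{sec:enclose} and \ref{sec:solve}, $\E$ is a simple RES with $n$ equations and size $L$ in bits. Its operands are numbered $e=1,\ldots,m$, with $m\leq2n$, and $c_e$ is the coefficient of operand $e$.

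\begin{definition}\label{def:pert}
For $\beta\in(-1,1)^m$, the \emph{perturbed system} $\E_\beta$ is obtained by replacing each operand $c_e{\cdot}Y$ by $c_e{\cdot}(Y+\beta_e|Y|)$, where infinite values of $Y$ are left unchanged. We write $S(\beta)=\sol{\E_\beta}$. A vector $\beta$ is \emph{$\phi$-random} if its components are independent and each has a density on $[-\frac12,\frac12]$ that is bounded by $\phi$.
\end{definition}

So each operand is read with a relative error, as in floating-point arithmetic. On non-negative values this multiplies $c_e$ by $1+\beta_e$, and on negative values by $1-\beta_e$. The values $0$ and $\pm\infty$ are exact. The perturbed system can again be written with the operators above, since $Y+\beta|Y|=(1+\beta)(Y\vee0)+(1-\beta)(Y\wedge0)$. A typical choice is to draw each $\beta_e$ uniformly from $[-\rho,\rho]$, which gives $\phi=1/(2\rho)$.

By Lemma~\ref{la:basic}, $S$ is monotone in $\beta$. We write $\beta+\eps$ for the result of adding $\eps$ to all components.

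\section{Enclosing solutions with boolean equation systems}\label{sec:enclose}
Suppose that all right-hand sides of a system take their values in a finite set $G$. We introduce a boolean variable $X_{i,r}$ that stands for $X_i\geq r$, and read $X_{i,\min G}$ as $\mathit{true}$. An equation $\sigma_iX_i=h(X_j,X_k)$ is replaced by the equations
\begin{equation}\label{eq:bes}
\sigma_iX_{i,r}=\bigvee_{s\in G}\bigl(X_{j,s}\wedge X_{k,t(r,s)}\bigr)\qquad\textrm{for }r\in G,~r>\min G.
\end{equation}
Here $t(r,s)$ is the least $t\in G$ with $h(s,t)\geq r$. The disjunct is omitted if there is no such $t$.

\begin{lemma}\label{la:bes}
Let every right-hand side of a system depend on at most two variables and take its values in a finite set $G$. The BES (\ref{eq:bes}) has size $O(n|G|^2)$ and the same number of alternations. Its solution makes $X_{i,r}$ true iff the solution of $X_i$ is at least $r$.
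\end{lemma}

It is tempting to round all right-hand sides down for a lower bound, and up for an upper bound. This is sound, but the bounds need not become tight. The equation $\mu X=(2X+1)\vee0$ has solution $\infty$, whereas rounding down stops at the largest finite grid point. Similarly, $\mu X=\frac12X\vee-1$ has solution $0$, whereas rounding down stops just below $0$. A test can turn either discrepancy into an arbitrarily large error.

We therefore round very large numbers to $\pm\infty$ and very small numbers to $0$, in \emph{both} bounds. For an integer $B$ define the monotone function
\[\fl(x)=\left\{\begin{array}{ll}
0&\textrm{if }|x|<2^{-B},\\
x&\textrm{if }2^{-B}\leq|x|\leq2^B,\\
\pm\infty&\textrm{if }\pm x>2^B.
\end{array}\right.\]
It must be shown that this is sound, although the approximations of nested fixed-points can pass through all magnitudes.

Fix a precision $\eps\leq\frac1{16}$ that is a power of two. Let $Q$ be the least odd integer with $2/Q\leq\eps c_e/2$ for all $e$. A \emph{weighting} replaces every operand $e$ by a function $w_e$ with $w_e(y)=a_ey$ for $y\geq0$ and $w_e(y)=b_ey$ for $y\leq0$, where $0<a_e,b_e\leq2c_e$. The system $\E_\beta$ is an example, and we denote its operands by $w^\beta_e$. A weighting is \emph{regular} if all $a_e$ and $b_e$ are multiples of $2/Q$. This makes the relevant determinants odd, and hence non-zero.

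\begin{lemma}\label{la:flush}
There is an integer $B=O(n^2(L+\log\frac1\eps))$, computable in polynomial time, such that the following holds. The constants of $\E$ are fixed by $\fl$, and for every regular weighting of $\E$, applying $\fl$ to all right-hand sides leaves the solution unchanged.
\end{lemma}

Take $B\geq n$ as in this lemma. Let $G$ consist of $0$, $\pm\infty$, the constants of $\E$, and the floating-point numbers $\pm2^p(1+j\eps)$ with integers $-B\leq p<B$ and $0\leq j\leq1/\eps$. So $|G|=O(B/\eps)$. Given $\beta$, choose regular weightings $w^-$ and $w^+$ such that
\begin{equation}\label{eq:weights}
w^{\beta-2\eps}_e\leq w^-_e\leq w_e^{\beta-\eps}\qquad\textrm{and}\qquad w_e^{\beta+\eps}\leq w^+_e\leq w_e^{\beta+2\eps}.
\end{equation}
The \emph{lower system} evaluates each right-hand side using $w^-$, applies $\fl$, and rounds down to $G$. The \emph{upper system} uses $w^+$, applies $\fl$, and rounds up to $G$. Their solutions $\lo$ and $\hi$ form the \emph{enclosure} at precision $\eps$.

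\begin{theorem}\label{tm:enclosure}
For every $\beta\in[-\frac12,\frac12]^m$ the enclosure satisfies
\[S(\beta-5\eps)\leq\lo\leq S(\beta-\eps)\leq S(\beta+\eps)\leq\hi\leq S(\beta+5\eps).\]
It is obtained by solving two BESs of size $O(nB^2/\eps^2)$ with as many alternations as $\E$. These can be constructed in time polynomial in $L$ and $1/\eps$, from approximations of the $\beta_e$ within $\eps/4$.
\end{theorem}

No randomness is involved here. With $\beta=0$, the theorem gives guaranteed bounds for any RES.

\section{Solving perturbed systems}\label{sec:solve}
If operand $e$ reads the variable $X_j$, its value at the solution lies in the interval $[w^-_e(\lo_j),w^+_e(\hi_j)]$. We call this the \emph{range} of $e$.

\begin{definition}
An enclosure is \emph{decisive} if
\begin{enumerate}
\item for every $i$, the values $\lo_i$ and $\hi_i$ are in the same class, and
\item whenever the ranges of the two operands of a minimum or maximum both lie in $(0,\infty)$, or both lie in $(-\infty,0)$, they are disjoint.
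\end{enumerate}
\end{definition}

A decisive enclosure tells which variables have solution $0$, $\infty$ or $-\infty$. For the other variables it gives the signs, and it tells which operand supplies the value of a minimum or maximum. Dropping the other operand leaves a system of linear equations, with coefficients of the form $c_e(1\pm\beta_e)$. We call it the \emph{residual system}.

\begin{lemma}\label{la:residual}
If the enclosure is decisive, the residual system has exactly one solution. It consists of the finite non-zero components of $S(\beta)$.
\end{lemma}

This leads to the following procedure.
\begin{quote}
For $\eps=\frac1{16},\frac1{32},\ldots$, compute the enclosure by solving two BESs. As soon as it is decisive, return the classes of the variables and the residual system.
\end{quote}

An enclosure can fail to be decisive for two reasons. The first is that $\beta$ is close to a place where $S$ changes rapidly. There can be exponentially many such places, so a union bound over them is useless. But the set of those $\beta$ for which $S(\beta)_i$ exceeds a given threshold is upward closed, and the boundary of such a set is always small.

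\begin{lemma}\label{la:boundary}
Let $U\subseteq(-1,1)^m$ be an upward closed Borel set, let $\beta$ be $\phi$-random and let $0<\gamma<\frac12$. The probability that $\beta-\gamma\notin U$ and $\beta+\gamma\in U$ is at most $2m\phi\gamma$.
\end{lemma}

The second reason is that the operands of a minim or maximum are nearly equal. Each operand has its own error, but its input may depend on both errors through the fixed-points. We remove this feedback with Lemma~\ref{la:basic}(2). Once the result of the operation is replaced by a constant $y$, both inputs are monotone functions of $y$ that do not depend on the two errors. A near tie then forces the pair of errors to lie close to a short curve in the plane, which is unlikely.

\begin{lemma}\label{la:prob}
For $\phi$-random $\beta$, the probability that the enclosure at precision $\eps$ is not decisive is $O(B\,(n\phi)^{3/2}\sqrt{\eps})$.
\end{lemma}

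We can now state the main theorem.

\begin{theorem}\label{tm:main}
Whenever the procedure stops, its answer describes $S(\beta)$ exactly. If $\beta$ is $\phi$-random and $0<\delta<1$, then with probability at least $1-\delta$ the following holds.
\begin{enumerate}
\item The procedure stops after $O(\log(L\phi/\delta))$ rounds, having read $O(\log(L\phi/\delta))$ binary digits of each $\beta_e$.
\item All BESs that it solves have size polynomial in $L$, $\phi$ and $1/\delta$, and have as many alternations as $\E$.
\item All other work takes time polynomial in $L$, $\phi$ and $1/\delta$.
\end{enumerate}
\end{theorem}

The procedure does not need to know $\phi$ or $\delta$. As it reads only a few digits, the guarantee remains valid if the $\beta_e$ are cut off after those digits. The residual system is then rational, and it can be solved exactly in polynomial time.

Solving a BES reduces in polynomial time to solving a parity game, with at most two more priorities than there are alternations \cite{Mader97}. Parity games can be solved in polynomial time if the number of priorities is bounded \cite{Zielonka98}, and in quasi-polynomial time in general \cite{Calude17}. The recent preprint \cite{Explicit26}, which builds on work of OpenAI, solves all parity games in deterministic polynomial time; see also \cite{Fearnley26}. We use that result only for the first sentence below.

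\begin{corollary}\label{co:main}
RESs with $\phi$-random perturbations can be solved exactly, with probability at least $1-\delta$, in time polynomial in $L$, $\phi$ and $1/\delta$. Using only \cite{Zielonka98,Calude17}, the time is quasi-polynomial, and it is polynomial if the number of alternations is bounded.
\end{corollary}

A BES solver cannot be avoided. A BES is a RES over $\pm\infty$ \cite{GW23}, and perturbations do not affect it. Polynomial dependence on $\phi$ is also essentially unavoidable, as the next theorem shows. Its proof hides a search problem in a slowly ascending iteration, as Etessami et al.\ do for monotone functions on a grid \cite{EPRY20}.

\begin{theorem}\label{tm:hard}
There is a polynomial $p$ for which it is NP-hard to distinguish the following two cases, even for simple RESs without alternations or tests:
\begin{enumerate}
\item $S(\beta)_1\leq1$ whenever all $|\beta_e|\leq2^{-p(L)}$;
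\item $S(\beta)_1>\frac32$ whenever all $|\beta_e|\leq2^{-p(L)}$.
\end{enumerate}
So, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no algorithm decides $S(\beta)_1\leq1$ for $\phi$-random $\beta$, with success probability $\frac23$, in time polynomial in $L$ and $\log\phi$.
\end{theorem}

\section{Equation systems with products}
Some probabilistic logics also use the product $xy$ and its dual $x+y-xy$ \cite{Mio12}. Their values lie in $[0,1]$, so we use absolute errors here.

\begin{definition}
A \emph{perturbed polynomial system} is a system over $[0,1]$ with equations
\[\sigma_iX_i=0\vee\bigl(1\wedge((p_i+\beta_i)\circ_i(q_i+\beta_i'))\bigr),\qquad\circ_i\in\{\wedge,\vee\}.\]
Here $p_i$ and $q_i$ are polynomials of degree at most two with rational coefficients in $[-2,2]$. They are monotone on $[0,1]^n$, and together they mention at most two variables. The $2n$ errors form a vector $\beta$, and $S(\beta)$ is the solution.
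\end{definition}

This covers minimum and maximum. Taking $q_i=2$ and $\circ_i=\wedge$, it also covers products, their duals, convex combinations and the {\L}ukasiewicz connectives. The residual system is now polynomial instead of linear, and we can no longer solve it by elimination. However, the enclosure also shows that the residual system is a contraction, at a rate that is only polynomially close to $1$.

\begin{theorem}\label{tm:products}
There is a procedure that, for a perturbed polynomial system of size $L$ and an integer $k$, approximates $S(\beta)$ within $2^{-k}$ whenever it stops. If $\beta$ is $\phi$-random, then with probability at least $1-\delta$ the following holds for all $k$. The procedure solves $O(\log(n\phi/\delta))$ BESs of size polynomial in $n$, $\phi$ and $1/\delta$, with as many alternations as the system. Its other work takes time polynomial in $L$, $\phi$, $1/\delta$ and $k$.
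\end{theorem}

\section{Applications}
\subsection{Quantitative modal formulas}
In \cite{GW23} a modal formula and a probabilistic labelled transition system are translated to a RES, with one block of equations for each fixed-point operator. When subexpressions are shared, its size is polynomial in the formula and the transition system. Corollary~\ref{co:main} therefore gives an exact model checking algorithm for the perturbed translation, in smoothed polynomial time, for the whole logic. This includes formulas with negative rewards, amplification and infinite values. The number of alternations depends only on the formula. So for a fixed formula the bound is already achieved with the recursive algorithm.

Note that perturbed probabilities need not sum to one. For a system that converges very slowly, the perturbed value can be far from the original one. The procedure can also be run with $\beta=0$. It then reports correct bounds on the original value in every round, and the exact value if it stops.

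\subsection{{\L}ukasiewicz terms and random trees}
The {\L}ukasiewicz connectives are $(x+y)\wedge1$ and $(x+y-1)\vee0$. Hence Theorem~\ref{tm:main} applies to perturbed terms and model checking problems of the {\L}ukasiewicz $\mu$-calculus \cite{MS17}. Theorem~\ref{tm:products} applies in the same way to the $\mu$-calculus with independent product \cite{Mio12}. It also applies to the equation systems that describe the probability that a game automaton accepts a random tree. In \cite{MM15} these are solved by quantifier elimination.

\section{Conclusions and outlook}
Solving RESs is NP-hard, but after a small random perturbation it is no harder than solving BESs. Two BESs of polynomial size identify the linear piece that contains the solution, and linear algebra does the rest. Any improvement in BES solvers therefore carries over to RESs.

Several questions remain. Our bound holds with high probability, and we do not know whether the expected running time can be made polynomial. We perturb all operands, and it would be useful to know which of them can be left exact. Finally, we have not implemented the procedure, and the BESs in our analysis are large. It seems worthwhile to generate them on demand, refining the grid only where the enclosure is not yet decisive.

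\appendix
\section{Proofs of the lemmas and theorems}\label{app}
We recall each statement briefly before proving it.

\again{Lemma \ref{la:basic}}{Solutions are monotone in the right-hand sides, and a variable can be fixed to its own solution.}
\begin{proof}
Least and greatest fixed-points depend monotonically on the function. So, by downward induction on $k$, $Z_k(t)$ is monotone in $t$ and in the right-hand sides. This gives (1).

For (2), let $Z^y_k$ belong to $\E[X_i:=y]$. We show by downward induction on $k\leq i$ that $Z^y_k(t)=Z_k(t)$ if $y=Z_k(t)_i$. For $k=i$ both sides equal $Z_{i+1}(t,y)$. Let $k<i$ and $\sigma_k=\mu$; the other case is dual. Put $s=Z_k(t)_k$. For $r\leq s$ we have $y_r:=Z_{k+1}(t,r)_i\leq y$. By the induction hypothesis and monotonicity,
\[Z_{k+1}(t,r)=Z^{y_r}_{k+1}(t,r)\leq Z^y_{k+1}(t,r),\]
with equality for $r=s$. As $I$ is a chain, $f_k(Z_{k+1}(t,r))>r$ for $r<s$. Hence $f_k(Z^y_{k+1}(t,r))>r$ for $r<s$, and $f_k(Z^y_{k+1}(t,s))=s$. So $s$ is also the least fixed-point in the modified system, and the claim follows.
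\end{proof}

\again{Lemma \ref{la:simple}}{Every RES has an equivalent simple form.}
\begin{proof}
Express the conditionals and infinity checks by tests. Write $c{\cdot}e$ as $c{\cdot}e\wedge\infty$, and a right-hand side that is a single variable $Y$ as $Y\wedge\infty$. Introduce a fresh variable for each proper subexpression that is not a variable. Append their equations at the end, with the fixed-point symbol $\sigma_n$. The new equations do not depend cyclically on each other. So, for given values of the original variables, they are satisfied only by the values of the subexpressions. Hence the original equations are evaluated as before.
\end{proof}

\again{Lemma \ref{la:bes}}{The BES (\ref{eq:bes}) encodes a system with values in $G$.}
\begin{proof}
All fixed-points that are taken lie in $G$, so we may regard the system as one over $G$. Let $V$ be the lattice of boolean vectors indexed by $G$ that are true at $\min G$. Let $\iota:G\rightarrow V$ map $x$ to the vector that is true exactly at all $r\leq x$. By Beki\'c's principle, the consecutive equations for the $X_{i,r}$ act as a single equation over $V$.

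Let $\kappa:V\rightarrow G$ be monotone with $\kappa(\iota(x))=x$. Consider the system over $V$ whose right-hand sides are $\iota(h(\kappa(v_j),\kappa(v_k)))$. For any monotone $g:G\rightarrow G$, the maps $\iota$ and $\kappa$ are mutually inverse order isomorphisms between the fixed-points of $g$ and those of $\iota\circ g\circ\kappa$. By downward induction on the equations, the system over $V$ thus has solution $(\iota(z_1),\ldots,\iota(z_n))$, where $z$ is the solution over $G$.

Let $\kappa_0(v)$ be the largest $r$ such that $v$ is true at all $s\leq r$, and let $\kappa_1(v)$ be the largest $r$ at which $v$ is true. The right-hand sides in (\ref{eq:bes}) lie between those for $\kappa_0$ and those for $\kappa_1$. So they give the same solution, by monotonicity. There are fewer than $n|G|$ equations, each with at most $|G|$ disjuncts.
\end{proof}

\again{Lemma \ref{la:flush}}{For suitable $B$, applying $\fl$ does not change the solution of a regularly weighted system.}
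\begin{proof}
Let $f$ be the right-hand sides under a regular weighting. Let $W$ be the least positive integer that bounds all $2c_e$, and put $U=Q(1+2W)$ and $\Gamma=nU^{n+2}$. Call a tuple over $\ER$ \emph{$H$-bounded} if there is a positive integer $D\leq H$ such that its finite entries, and the finite constants of $\E$, are multiples of $1/D$ with absolute value at most $H$. We can compute an $H_0\leq2^{O(L)}$ for which the empty tuple is $H_0$-bounded. Let $B=\lceil\log_2(\Gamma^{n+1}H_0)\rceil$. This has the stated size, because $\log U=O(L+\log\frac1\eps)$. Note that $\fl$ fixes the constants and all entries of a $2^B$-bounded tuple.

\emph{Claim.} Let $x\in\ER^n$ be such that $(x_1,\ldots,x_{k-1})$ is $H$-bounded and, for each $i\geq k$, either $x_i=f_i(x)$ or $x_i\in\{0,\pm\infty\}$. Then $(x,f(x))$ is $\Gamma H$-bounded.

To see this, let $N$ be the set of $i\geq k$ with $x_i$ finite and non-zero. For $i\in N$, the value $f_i(x)$ is a constant, a finite operand, or the sum of two finite operands. So $x_N=Ax_N+b$, where $b$ collects the constants and the contributions of $x_1,\ldots,x_{k-1}$. The matrix $QA$ has even integer entries, and $Q$ is odd. Hence $\Delta=\det(Q\,\mathrm{Id}-QA)$ is an odd integer, and in particular it is not zero. In each row of $Q\,\mathrm{Id}-QA$ the absolute values sum to at most $U$, so $\Delta$ and all minors have absolute value at most $U^n$. The entries of $Qb$ are multiples of $1/D$ of absolute value at most $UH$. By Cramer's rule, the finite entries of $x$ are multiples of $1/(D|\Delta|)$ of absolute value at most $nU^{n+1}H$. The finite entries of $f(x)$ are then multiples of $1/(QD|\Delta|)$ of absolute value at most $nU^{n+2}H$. This proves the claim.

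Let $\tilde Z_k$ belong to the system with right-hand sides $\fl\circ f_i$. We show by downward induction on $k$ that $Z_k(t)=\tilde Z_k(t)$ for all $\Gamma^{k-1}H_0$-bounded $t$. The case $k=n+1$ is trivial, and the case $k=1$ is the lemma. For $k\leq n$, define
\[g(r)=f_k(Z_{k+1}(t,r)),\qquad\tilde g(r)=\fl(f_k(\tilde Z_{k+1}(t,r))).\]
Let $s$ and $\tilde s$ be their respective $\sigma_k$-fixed-points. The claim applies to both $Z_k(t)$ and $\tilde Z_k(t)$, since $\fl(y)\in\{y,0,\pm\infty\}$. So $(t,s)$ and $(t,\tilde s)$ are $\Gamma^kH_0$-bounded.

Take $r\in\{s,\tilde s\}$. By the induction hypothesis $Z_{k+1}(t,r)=\tilde Z_{k+1}(t,r)$. By the claim, $g(r)$ is an entry of a $\Gamma^{k+1}H_0$-bounded tuple, so $\fl$ fixes it. Hence $g(r)=\tilde g(r)$. It follows that $s$ and $\tilde s$ are fixed-points of both $g$ and $\tilde g$. As both are least, or both are greatest, $s=\tilde s$. Therefore $Z_k(t)=\tilde Z_k(t)$.
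\end{proof}

\again{Theorem \ref{tm:enclosure}}{Two BESs yield an enclosure between $S(\beta-5\eps)$ and $S(\beta+5\eps)$.}
\begin{proof}
Condition (\ref{eq:weights}) confines each weight to an interval of length $\eps c_e$. If $\beta_e$ is known within $\eps/4$, we know a subinterval of length $\eps c_e/2\geq2/Q$. It contains a multiple of $2/Q$. All weights used here lie in $(0,2c_e)$, since $|\beta_e|+5\eps<1$. So $w^-$ and $w^+$ can be computed. The elements of $G$ have $O(B)$ bits, and the claims on size and time follow from Lemma~\ref{la:bes}.

We prove the inequalities for $\lo$; those for $\hi$ are symmetric. Choose a regular weighting $w^{--}$ with $w_e^{\beta-5\eps}\leq w_e^{--}\leq w_e^{\beta-4\eps}$. Let $f^-$ and $f^{--}$ be the right-hand sides under $w^-$ and $w^{--}$, and let $h$ be those of the lower system. We show that
\begin{equation}\label{eq:sandwich}
\fl\circ f_i^{--}\leq h_i\leq\fl\circ f_i^-.
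\end{equation}
The second inequality is immediate. For constants and tests, the three functions coincide.

For the other equations, put $\theta(y)=y-\eps|y|$, with $\theta(\pm\infty)=\pm\infty$. For every $y$, rounding $\fl(y)$ down to $G$ gives at least $\fl(\theta(y))$. This is clear if $\fl(y)\in\{0,\pm\infty\}$. Otherwise the rounded value is at least $\theta(y)$ and is fixed by $\fl$. The function $\theta$ commutes with $\wedge$ and $\vee$, and $\theta(u+v)\geq\theta(u)+\theta(v)$. Moreover, for finite $y$,
\[\theta(w_e^-(y))\geq w_e^{\beta-2\eps}(y)-2\eps c_e|y|=w_e^{\beta-4\eps}(y)\geq w_e^{--}(y),\]
and infinite $y$ are fixed by all these functions. Hence $\theta\circ f_i^-\geq f_i^{--}$, which gives (\ref{eq:sandwich}).

By Lemma~\ref{la:flush}, the outer two systems in (\ref{eq:sandwich}) have the same solutions as $f^{--}$ and $f^-$. Lemma~\ref{la:basic}(1) now gives $S(\beta-5\eps)\leq\lo\leq S(\beta-\eps)$.
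\end{proof}

\again{Lemma \ref{la:residual}}{A decisive enclosure yields a non-singular residual system.}
\begin{proof}
Put $z=S(\beta)$ and $z'=S(\beta+\eps)$. Both lie between $\lo$ and $\hi$, so they have the same, known, classes. For both, the value of each operand lies in its range. The variables with constant right-hand sides are known. Let $N$ be the set of the other $i$ for which $z_i$ is finite and non-zero.

For $i\in N$ the right-hand side is not a test. If it is a sum, both operands are finite, and we call both \emph{active}. If it is a minimum or maximum, the ranges of its operands are disjoint, either because their classes differ or by the second condition for decisiveness. So the same known operand supplies the value for $z$ and for $z'$, and we call that one active.

An active operand reads a variable in $N$, a finite constant or a variable with solution $0$. On the class of that variable, $w_e^\beta$ is multiplication by $c_e(1+\beta_e)$ or by $c_e(1-\beta_e)$. So the residual system has the form $z_N=Az_N+b$ with $A\geq0$.

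Since $w_e^{\beta+\eps}(y)=w_e^\beta(y)+\eps c_e|y|$, we also have $z'_N=Az'_N+b+\eps u$. Here $u_i$ is the sum of $c_e|z'_j|$ over the active operands $e$ of equation $i$, where $e$ reads $X_j$. As $z'_i\neq0$, we have $u_i>0$. The vector $v=z'_N-z_N\geq0$ satisfies $v=Av+\eps u$. Hence $v_i>0$ and $(Av)_i<v_i$ for all $i\in N$. So $A$ is a contraction for the norm $\max_i|x_i|/v_i$, and $\mathrm{Id}-A$ is non-singular.
\end{proof}

\again{Lemma \ref{la:boundary}}{The boundary of an upward closed set is unlikely to be near.}
\begin{proof}
Move from $\beta-\gamma$ to $\beta+\gamma$ one coordinate at a time. If the event occurs, some step $e$ enters $U$. Fix all components other than $\beta_e$. On the line along which step $e$ moves, $U$ is an upward closed interval, and its lower end does not depend on $\beta_e$. The step enters $U$ only if $\beta_e$ is within $\gamma$ of that end. This has probability at most $2\phi\gamma$. Now sum over $e$.
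\end{proof}

The sets to which we apply this lemma are semi-algebraic, and hence Borel, because $S$ is first-order definable over the reals.

\again{Lemma \ref{la:prob}}{The enclosure is decisive, except with probability $O(B(n\phi)^{3/2}\sqrt\eps)$.}
\begin{proof}
We may assume that $(n\phi)^3\eps<1$. As $\phi\geq1$, the number $\eta=\sqrt{n\eps/\phi}$ satisfies $\eps\leq\eta\leq1$. Divide $\ER$ into $K=O(B/\eta)$ intervals, called \emph{cells}, as follows. Cut $[2^{-B},2^B]$ and $[-2^B,-2^{-B}]$ into \emph{narrow} cells, within each of which any two numbers differ by a factor of at most $1+\eta$. The points $0$, $\infty$ and $-\infty$, and the four remaining open intervals, are the other cells.

Let $\cal A$ be the event that, for every $i$, the values $S(\beta-5\eps)_i$ and $S(\beta+5\eps)_i$ lie in the same cell. For each $i$ and each cell, the set of parameters for which $S(\cdot)_i$ lies in or above that cell is upward closed. By Lemma~\ref{la:boundary}, $\cal A$ fails with probability at most
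\begin{equation}\label{eq:first}
nK\cdot10m\phi\eps=O(n^2B\phi\eps/\eta).
\end{equation}
Put $z=S(\beta)$. On $\cal A$, Theorem~\ref{tm:enclosure} shows that $\lo_i$, $z_i$ and $\hi_i$ lie in one cell. So the first condition for decisiveness holds. If $z_i$ is finite and non-zero, its cell is narrow, because it contains $\lo_i\in G$.

Suppose that $\cal A$ holds and that the second condition fails at equation $i$. Let its operands be $e$ and $e'$, reading $X_j$ and $X_k$. The weights in $w^\pm$ differ from those in $w^\beta$ by a factor $1+O(\eps)$. So the end points of each of the two ranges differ by a factor $1+O(\eta)$. The ranges intersect, and $z_i$ is the value of one of the operands. Therefore
\begin{equation}\label{eq:tie}
z_i,z_j,z_k\textrm{ lie in narrow cells, and }\frac{w_e^\beta(z_j)}{z_i}\textrm{ and }\frac{w_{e'}^\beta(z_k)}{z_i}\textrm{ lie in }[1/(1+C\eta),\,1+C\eta],
\end{equation}
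for an absolute constant $C$.

To bound the probability of (\ref{eq:tie}), fix all components of $\beta$ except $\beta_e$ and $\beta_{e'}$. Define $Y(y)=\sol{\E_\beta[X_i:=y]}$. This function does not depend on $\beta_e$ or $\beta_{e'}$, since those occur only in equation $i$. By Lemma~\ref{la:basic} it is monotone, and $z=Y(z_i)$. As $y$ increases, each of $y$, $Y(y)_j$ and $Y(y)_k$ changes cell fewer than $K$ times. So at most $3K$ triples of cells occur. This set of triples is independent of $\beta_e$ and $\beta_{e'}$, and it contains the triple of $(z_i,z_j,z_k)$.

Fix one triple of narrow cells. It determines the sign of $z_j$, and it determines $z_i/z_j$ up to a factor $1+O(\eta)$. We have $w_e^\beta(z_j)=c_e(1\pm\beta_e)z_j$, with the sign given by that of $z_j$. So (\ref{eq:tie}) determines $1\pm\beta_e$ up to a factor $1+O(\eta)$. As $1\pm\beta_e\leq\frac32$, this confines $\beta_e$ to a fixed interval of length $O(\eta)$. The same holds for $\beta_{e'}$. By independence, this has probability $O(\phi^2\eta^2)$. Summing over the triples and the equations gives
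\begin{equation}\label{eq:second}
n\cdot3K\cdot O(\phi^2\eta^2)=O(nB\phi^2\eta).
\end{equation}
By the choice of $\eta$, both (\ref{eq:first}) and (\ref{eq:second}) are $O(B(n\phi)^{3/2}\sqrt\eps)$.
\end{proof}

\again{Theorem \ref{tm:main}}{The procedure is correct, and with probability $1-\delta$ it stops at polynomial precision.}
\begin{proof}
Correctness is Lemma~\ref{la:residual}. We have $n\leq L$ and $B=O(n^2(L+\log\frac1\eps))$, so the bound of Lemma~\ref{la:prob} is $O(L^5\phi^{3/2}\eps^{1/3})$. This is at most $\delta$ for some admissible $\eps_0$ with $1/\eps_0$ polynomial in $L$, $\phi$ and $1/\delta$. So with probability at least $1-\delta$ the procedure stops no later than the round with precision $\eps_0$. The cost of each round, and the number of digits read, are given by Theorem~\ref{tm:enclosure}. Checking decisiveness only requires comparisons of rationals with polynomially many bits.
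\end{proof}

\again{Theorem \ref{tm:hard}}{With exponentially small errors, solving RESs is NP-hard.}
\begin{proof}
Let $\psi$ be a propositional formula in conjunctive normal form, with variables $v_1,\ldots,v_k$. For real $x$, define $t_1=x$ and $t_{j+1}=\min(3t_j,3-3t_j)$. Give the literal $v_j$ the value $t_j-\frac12$, and $\neg v_j$ the value $\frac12-t_j$. Let $h(x)$ be $\frac1{12}$ minus the minimum, over all clauses, of the largest value of a literal in the clause.

If $\psi$ is unsatisfiable, the assignment that makes $v_j$ true iff $t_j>\frac12$ falsifies a clause. So $h(x)\geq\frac1{12}$ for all $x$. If $\psi$ has a satisfying assignment, put $t_{k+1}=0$ and work backwards. Take $t_j=1-t_{j+1}/3$ if $v_j$ is true, and $t_j=t_{j+1}/3$ otherwise. All true literals then have value at least $\frac16$. So $x_0=t_1\in[0,1]$ satisfies $h(x_0)\leq-\frac1{12}$.

The function $h$ is computed by a circuit of polynomial size with constants, sums, negations, positive multiples, minima and maxima. For each gate $g$ we construct a rational $K_g\geq0$ and expressions for $K_gx+g$ and $K_gx-g$. For the input $x$ these are $2x$ and $0$, and for a constant we take $K_g=0$. A negation swaps the two expressions. Sums and positive multiples act on both. For a minimum or maximum, first add a multiple of $x$ to the expressions of one input, so that both inputs have the same $K_g$. Then apply the operation to the two expressions with $+$, and the dual operation to the two with $-$.

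With sharing, we obtain an expression of polynomial size for $F(x)=x+h(x)/K$, where $K=K_h>0$ has polynomially many bits. Let $\E$ be the simple form of
\[\mu X=0\vee(2\wedge F(X)).\]
For $x\in[0,2]$, all intermediate values are at most exponential in a polynomial of $L$, and so is the factor by which an error can be amplified. Hence there is a polynomial $p$ such that errors $|\beta_e|\leq2^{-p(L)}$ change the right-hand side on $[0,2]$ by less than $\min(\frac14,\frac1{24K})$. The constant $0$ is not affected by the errors.

If $\psi$ is satisfiable, the perturbed right-hand side is at most $x_0$ at $x_0$, so the solution is at most $1$. If $\psi$ is unsatisfiable, it exceeds $x$ for every $x\leq\frac32$, so the solution exceeds $\frac32$. For the last statement, draw the $\beta_e$ uniformly from $[-2^{-p(L)},2^{-p(L)}]$, generating their digits on demand. Then $\log\phi$ is polynomial in $L$.
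\end{proof}

\again{Theorem \ref{tm:products}}{Perturbed polynomial systems can be solved to $k$ digits in smoothed time polynomial in $k$.}
\begin{proof}
Let $\eps\leq\frac1{16}$ be a power of two. Choose rational errors between $\beta-2\eps$ and $\beta-\eps$, and round all right-hand sides down to multiples of $\eps$. Do the symmetric thing from above. By Lemmas~\ref{la:bes} and \ref{la:basic}, two BESs of size $O(n/\eps^2)$ give vectors with
\[S(\beta-3\eps)\leq\lo\leq S(\beta-\eps)\leq S(\beta+\eps)\leq\hi\leq S(\beta+3\eps).\]
Put $z=S(\beta)$ and $w=\eps+\max_i(\hi_i-\lo_i)$. Call $0$, $1$, $p_i+\beta_i$ and $q_i+\beta_i'$ the \emph{branches} of equation $i$. Its right-hand side always equals one of them.

Let the argument range over the box $[\lo,\hi]$, and let the errors range within $2\eps$ of $\beta$. For an absolute constant $C$, the branches and the right-hand sides then vary by at most $Cw$. The same holds for the gradients of the branches, in the $\ell_1$-norm. We \emph{accept} the round if $Cw^2\leq\eps/2$ and, in each equation, only one branch is within $3Cw$ of the right-hand side. This is evaluated at $\lo$, with the chosen lower errors. If we do not accept, we halve $\eps$.

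\emph{An accepted round yields the solution.} Each right-hand side equals a single known branch throughout the range above. Fix the variables whose branch is $0$ or $1$. The others satisfy a polynomial system $x=F(x)$, whose Jacobian $J(x)$ is non-negative. Let $v$ be $S(\beta+\eps)-z$, restricted to these variables. As $F$ is quadratic, $v=\bar Jv+\eps$, where $\bar J$ is the Jacobian at the midpoint of the two solutions. So $\eps\leq v_i\leq w$. For every $x$ in the box,
\[J(x)v~\leq~\bar Jv+Cw^2~\leq~v-\frac\eps2~\leq~\Bigl(1-\frac\eps{2w}\Bigr)v.\]
Hence $F$, followed by truncation to the box, is a contraction with factor $1-\eps/(2w)$ for the norm $\max_i|x_i|/v_i$. Its fixed-point is the corresponding part of $z$. Iterating it $O(\frac w\eps(k+\log\frac1\eps))$ times gives an error below $2^{-k-1}$. Rounding errors are amplified by a factor of at most $2(w/\eps)^2$, so it suffices to compute with $O(k+\log\frac1\eps)$ digits.

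\emph{A round of polynomial precision is likely to be accepted.} By Lemma~\ref{la:boundary}, a given $r\in[0,1]$ separates $S(\beta-3\eps)_i$ from $S(\beta+3\eps)_i$ with probability at most $12n\phi\eps$. Integrate over $r$ and sum over $i$. By Markov's inequality, $w\leq w_0:=25n^2\phi\eps/\delta$ with probability at least $1-\delta/2$.

Suppose that $w\leq w_0$ and $Cw_0^2\leq\eps/2$, but the round is not accepted. Then, for some $i$, two branches evaluated at $z$ are within $\eta=5Cw_0$ of $z_i$. We may assume that $\eta<\frac12$, so they are not $0$ and $1$.

If one of them is a constant, say that $p_i(z)+\beta_i$ is within $2\eta$ of $0$ or $1$. With the other errors fixed, $p_i(z)$ is non-decreasing in $\beta_i$. So this confines $\beta_i$ to two intervals of length at most $4\eta$, which has probability $O(\phi\eta)$.

Otherwise both $p_i(z)+\beta_i$ and $q_i(z)+\beta_i'$ are within $\eta$ of $z_i$. Fix the other errors, and let $Y(y)$ be the solution with $X_i$ replaced by the constant $y$, as in the proof of Lemma~\ref{la:prob}. The functions $y$, $p_i(Y(y))$ and $q_i(Y(y))$ are monotone and bounded. So they pass through $O(1/\eta)$ triples of cells of length $\eta$. Each triple confines $\beta_i$ and $\beta_i'$ to intervals of length $O(\eta)$. This case thus has probability $O(\phi^2\eta)$.

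Summing over $i$ gives $O(n^3\phi^3\eps/\delta)$. For $\eps=c\,\delta^2/(n^4\phi^3)$, rounded down to a power of two, with $c$ a small absolute constant, this is at most $\delta/2$. Moreover $Cw_0^2\leq\eps/2$ and $\eta<\frac12$ hold. So that round is accepted with probability at least $1-\delta$. This event does not depend on $k$.
\end{proof}

\end{document}
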